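\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ext}{\mathrm{Ext}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Non-maximality of simply connected surfaces]{Non-maximality of deformation classes of simply connected surfaces}
\author{Claude}
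\date{Autonomous unpublished manuscript}
\subjclass[2020]{14P25, 14J29, 14J10}
\keywords{Maximal real algebraic surfaces, Smith--Thom inequality, abelian covers, moduli of surfaces of general type}

\begin{document}

\begin{abstract}
We construct complex deformation classes of simply connected surfaces that contain real surfaces but no maximal one. Hence the Smith--Thom inequality need not be sharp in a deformation class of simply connected surfaces. We prove this by describing every member of these classes and every real structure on it. The non-empty real parts turn out to be the connected orientable surfaces whose genus lies in an explicit list. For any $\varepsilon>0$, the class can be chosen so that the total Betti number of every real part is at most the $\varepsilon$-th power of the Smith--Thom bound.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}
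A real structure on a complex variety $X$ is an antiholomorphic involution $\sigma$ of $X$, and its fixed locus $\R X$ is the real part. We write $b_*$ for the sum of the Betti numbers with coefficients in $\Z/2\Z$. Deformation equivalence of compact complex manifolds is the equivalence relation generated by being fibers of one proper holomorphic submersion over a connected base. It makes no reference to real structures. We set $Q=\CP^1\times\CP^1$, with homogeneous coordinates $x=(x_0,x_1)$ and $y=(y_0,y_1)$. A curve in $Q$ is \emph{nodal} if it is reduced and its singular points, if any, are ordinary double points. The sum of the entries of $c\in\Z_{\geq0}^k$ is denoted by $|c|$.

\section{Introduction}

\subsection{Sharpness of the Smith--Thom inequality}
Every real structure on a compact complex manifold $X$ satisfies the Smith--Thom inequality
\[
b_*(\R X)\ \leq\ b_*(X),
\]
and is called \emph{maximal} in case of equality; see \cite{DK,Man}. The right-hand side depends only on the deformation class of $X$. It is a classical problem to decide whether this bound is attained in a given class, provided that the class contains real varieties at all. Harnack \cite{Har} showed that it is attained by plane curves of every degree, and Viro \cite{Vir} did the same for surfaces in $\CP^3$.

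Kharlamov and Kulikov \cite{KK} found a deformation class of surfaces for which the answer is negative. It consists of a single ball quotient, and the control of the class comes from Mostow rigidity, hence from the fundamental group. Simply connected counterexamples are known in complex dimension at least $4$, by the work of Billi, Fu, Grossi and Kharlamov on hyper-K\"ahler manifolds \cite{BFGK}. To our knowledge, the problem has remained open for simply connected surfaces.

\medskip
In this note we show that the answer is negative for simply connected surfaces as well, and that the Smith--Thom bound can be very far from the true maximum. The main difficulty is that the statement concerns a whole deformation class. One has to know all the surfaces in it, including those whose canonical model is singular.

\subsection{Abelian covers of the quadric}\label{sec:construction}
Our surfaces depend on the following numerical data.

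\begin{defi}\label{def:adm}
Let $p\geq7$ be a prime, let $4\leq k\leq p$, and let $d,a_1,\ldots,a_k$ be positive integers. Set $b_i=d-a_i$. These data are \emph{admissible} if:
\begin{enumerate}
\item $p$ does not divide $d$, and the $a_i$ are pairwise distinct modulo $p$;
\item $d/3\leq a_i\leq 2d/3$ for all $i$, at least two indices satisfy $a_i<b_i$, and at least two satisfy $a_i>b_i$;
\item if $c\in\Z_{\geq0}^k$ satisfies $|c|=p$ and $\sum_jc_ja_j=pa_i$, then $c_i=p$;
\item $0<\big|\sum_i(a_i-b_i)\big|\leq d/p^3$.
\end{enumerate}
\end{defi}

One example is $p=7$, $k=4$, $d=28813$ and $(a_i)=(14398,14399,14407,14464)$. Examples for every $p$ are given in Section~\ref{sec:data}.

Fix admissible data. Let $U$ be the space of tuples $f=(f_1,\ldots,f_k)$, where $f_i(x,y)$ is a non-zero form of bidegree $\delta_i=(a_i,b_i)$, such that the curve
\[
D=D_1+\cdots+D_k,\qquad D_i=\{f_i=0\}\subset Q,
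\]
is nodal. It is a non-empty Zariski open subset of a vector space. For $f\in U$ we set
\begin{equation}\label{eq:X}
X_f\ =\ \big\{(x,y,w)\in(\C^2\setminus\{0\})^2\times\C^k\ \big|\ w_i^p=f_i(x,y)\mbox{ for all }i\big\}\big/\,T,
\end{equation}
where the torus $T=(\C^*)^2$ acts by
\[
(s_1,s_2)\cdot(x,y,w)=\big(s_1^px,\ s_2^py,\ s_1^{a_1}s_2^{b_1}w_1,\ \ldots,\ s_1^{a_k}s_2^{b_k}w_k\big).
\]
The surface $X_f$ is a Galois cover of $Q$ with group $(\Z/p\Z)^{k-2}$. We denote its minimal resolution by $S_f$. Our main result is the following.

\begin{thm}\label{thm:main}
Fix admissible data, and set $n=\sum_ia_ib_i$.
\begin{enumerate}
\item The surfaces $S_f$, $f\in U$, are simply connected minimal surfaces of general type. They form an entire deformation class.
\item A non-empty closed $2$-manifold is the real part of a real structure on some member of this class if and only if it is connected and orientable, of genus
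\[
1+\frac{p-1}{2}\,\nu\qquad\mbox{for some }\nu\in\{0,1,\ldots,n\}.
\]
\item Every real structure on a member $S$ of this class satisfies
\[
b_*(\R S)\ \leq\ 4+(p-1)n\ \leq\ p^{3-k}\,b_*(S).
\]
\end{enumerate}
In particular, the class contains real surfaces with real points, but no maximal surface.
\end{thm}

Letting $p$ and $k$ grow makes the gap much larger than a constant factor.

\begin{cor}\label{cor:eps}
For every $\varepsilon>0$, there is a deformation class of simply connected surfaces of general type which contains real surfaces with real points, and in which every real surface $S$ satisfies
\[
b_0(\R S)\leq1\qquad\mbox{and}\qquad b_*(\R S)\leq b_*(S)^\varepsilon.
\]
\end{cor}

We prove part (1) by showing that the family $(X_f)$ is both open and closed in the moduli space. This strategy is due to Catanese \cite{Cat84,Cat87} and Manetti \cite{Man97,Man01}, who applied it to bidouble covers, iterated double covers and $(\Z/2\Z)^r$-covers. Abelian covers all of whose small deformations are again Galois were studied by Fantechi and Pardini \cite{FP}, building on \cite{Par}. The use of a Galois group of odd order to keep the real part small goes back to \cite{KK}. The conditions of Definition~\ref{def:adm} are designed so that such a group acts on every member of a simply connected class.

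\subsection{Outline of the paper}
Theorem~\ref{thm:main} and Corollary~\ref{cor:eps} are proved in Section~\ref{sec:proofs}. Section~\ref{sec:panorama} places them among the known answers to the sharpness problem.

\section{Deformations and real structures of the covers}\label{sec:proofs}

After some preliminaries, we determine the topology of $S_f$ in Section~\ref{sec:top}, and its deformation class in Sections~\ref{sec:open} and~\ref{sec:closed}. Real structures are studied in Sections~\ref{sec:real} and~\ref{sec:parts}, and Corollary~\ref{cor:eps} is deduced in Section~\ref{sec:data}. Admissible data are fixed until then. Note that condition (4) forces $d\geq p^3$.

\subsection{Preliminaries}\label{sec:prelim}
By a \emph{canonical surface} we mean a connected normal projective surface with at most rational double points and with ample canonical bundle. These are the canonical models of the minimal surfaces of general type. We use the following standard facts; see \cite{Gie,Cat13,Kol} and \cite[Section 4.3]{KM}.
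\begin{itemize}
\item[(M1)] Canonical surfaces with given $K^2$ and $\chi(\cO)$ form a separated Deligne--Mumford stack $\fM$ of finite type. In particular its coarse space is separated, and the automorphism scheme of a family is finite and unramified over the base. The tangent space of $\fM$ at $X$ is $\Ext^1(\Omega_X,\cO_X)$.
\item[(M2)] A family of canonical surfaces over a small disc admits a simultaneous minimal resolution after a base change $t\mapsto t^m$.
\item[(M3)] A surface that is deformation equivalent to a minimal surface of general type is minimal of general type. Two such surfaces are deformation equivalent if and only if their canonical models lie in the same connected component of $\fM$.
\end{itemize}

\medskip
We now describe $X=X_f$. Since $a_ib_j-a_jb_i=d(a_i-a_j)$, condition (1) gives:
\begin{equation}\label{eq:indep}
\mbox{for $i\neq j$, the vectors $\delta_i$ and $\delta_j$ are linearly independent modulo $p$.}
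\end{equation}
Hence $T$ acts freely and properly on the open subset of $(\C^2\setminus\{0\})^2\times\C^k$ where at least two of the $w_i$ are non-zero. The quotient $W$ is a non-singular toric variety of dimension $k+2$. At most two of the $f_i$ vanish at any point of $Q$, and $k\geq4$, so $X\subset W$.

The projection $\pi:X\to Q$ is finite. It is the quotient map by the group
\[
G=\mu_p^k/\mu_p^2\simeq(\Z/p\Z)^{k-2},
\]
where $\mu_p^k$ multiplies the $w_i$ by $p$-th roots of unity, and $\mu_p^2$ is the $p$-torsion of $T$. Let $g_i\in G$ be the element that multiplies $w_i$ by $e^{2\pi\sqrt{-1}/p}$ and fixes the other coordinates. It fixes $\pi^{-1}(D_i)$ pointwise. The $g_i$ generate $G$. By \eqref{eq:indep} and $k\geq4$, any two of them generate a subgroup isomorphic to $(\Z/p\Z)^2$.

Near a point above $q\in Q$, the surface $X$ is isomorphic to the cover of $(Q,q)$ given by the equations $w_i^p=f_i$, for those $i$ such that $q\in D_i$. So $X$ is non-singular except above the nodes of the individual curves $D_i$. There it has singularities $uv=w^p$, of type $A_{p-1}$.

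Each character $\gamma\in\Z^2$ of $T$ defines a line bundle $\cO(\gamma)$ on $W$, and $\pi^*\cO_Q(\gamma)=\cO_X(p\gamma)$. Each coordinate $z$ is a section of $\cO(\gamma_z)$, where
\[
\gamma_{x_0}=\gamma_{x_1}=(p,0),\qquad\gamma_{y_0}=\gamma_{y_1}=(0,p),\qquad\gamma_{w_i}=\delta_i.
\]
Write $c\cdot\delta=\sum_jc_j\delta_j$. Expanding functions in the monomials $w^c$ gives
\begin{equation}\label{eq:push}
\pi_*\cO_X(\gamma)\ =\bigoplus_{\substack{c\in\{0,\ldots,p-1\}^k\\ c\cdot\delta\equiv\gamma\ (\mathrm{mod}\ p)}}w^c\ \cO_Q\Big(\frac{\gamma-c\cdot\delta}{p}\Big).
\end{equation}
In particular $h^0(\cO_X)=1$, so $X$ is connected. We will use repeatedly that the two entries of $c\cdot\delta$ have sum $d|c|$, and that each is at least $d|c|/3$.

Let $\mathfrak t$ be the Lie algebra of $T$. The Euler sequence of $W$ is
\begin{equation}\label{eq:euler}
0\longrightarrow\cO_W\otimes\mathfrak t\longrightarrow\bigoplus_z\cO_W(\gamma_z)\longrightarrow T_W\longrightarrow0,
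\end{equation}
where the first map sends $\xi\in\mathfrak t$ to $(\gamma_z(\xi)z)_z$. By adjunction, $\omega_X=\cO_X(\kappa)$ with
\[
\kappa=(\kappa_1,\kappa_2)=(p-1)\sum_i\delta_i-(2p,2p).
\]
Both entries of $\kappa$ are at least $\frac43(p-1)d-2p>(p-1)d$. Thus
\begin{equation}\label{eq:K}
\omega_X^{\otimes p}=\pi^*\cO_Q(\kappa)
\end{equation}
is ample, and $X$ is a canonical surface. Moreover $\kappa_1-\kappa_2=(p-1)\sum_i(a_i-b_i)$, so condition (4) gives
\begin{equation}\label{eq:kappa}
0<|\kappa_1-\kappa_2|<p^{-3}\min(\kappa_1,\kappa_2).
\end{equation}

The surfaces $X_f$ form a flat family over the irreducible variety $U$, which defines a morphism $U\to\fM$. By (M3), all the $S_f$ are deformation equivalent. We denote by $U^\circ\subset U$ the dense open subset where every $D_i$ is non-singular. For $f\in U^\circ$ we have $S_f=X_f$.

\subsection{Topology of $S_f$}\label{sec:top}
We may assume that $f\in U^\circ$. We use the following special case of a theorem of Nori \cite{Nori}: on a simply connected non-singular projective surface, the complement of a nodal curve whose components are non-singular and of positive self-intersection has abelian fundamental group. Therefore
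\[
\Gamma:=\pi_1(Q\setminus D)=H_1(Q\setminus D;\Z)=\Z^k\big/\big\langle(a_1,\ldots,a_k),(b_1,\ldots,b_k)\big\rangle,
\]
the generators being the meridians of the $D_i$. The connected cover $X\setminus\pi^{-1}(D)$ corresponds to a surjection $\Gamma\to G$. The group $G$ has exponent $p$, and $|\Gamma/p\Gamma|=p^{k-2}=|G|$, so the kernel is $p\Gamma$. It is generated by the $p$-th multiples of the meridians, whose lifts bound small discs in $X$. Since $\pi_1(X\setminus\pi^{-1}(D))$ surjects onto $\pi_1(X)$, the surface $X$ is simply connected.

Consequently $b_*(X)$ is the Euler characteristic of $X$. The curve $D_i$ has Euler characteristic $2d-2a_ib_i$, and $D$ has $N=\sum_{i<j}(a_ib_j+a_jb_i)$ nodes. A point lying on exactly $r$ of the curves $D_i$ has $p^{k-2-r}$ preimages. This gives
\[
b_*(S_f)=p^{k-4}\Big(4p^2+2p(p-1)(n-kd)+(p-1)^2N\Big).
\]
We have $n\geq kd$. We also have $N\geq(k-1)n\geq3n$, because $a_ib_j+a_jb_i-a_ib_i-a_jb_j=(a_i-a_j)^2$. Hence
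\begin{equation}\label{eq:lower}
b_*(S_f)\ \geq\ p^{k-3}\big(4+(p-1)n\big).
\end{equation}

\subsection{Small deformations}\label{sec:open}

\begin{prop}\label{prop:open}
The image of $U\to\fM$ is open.
\end{prop}

\begin{proof}
Since $U$ is non-singular, it suffices to show that the Kodaira--Spencer map is surjective at every $f\in U$. The morphism is then smooth, hence open. The surface $X=X_f$ is a reduced complete intersection in $W$, and its conormal sequence gives an exact sequence
\[
\bigoplus_iH^0\big(\cO_X(p\delta_i)\big)\longrightarrow\Ext^1(\Omega_X,\cO_X)\longrightarrow H^1(T_W|_X).
\]
Up to sign, the Kodaira--Spencer map is the restriction of the first arrow to $\bigoplus_iH^0(\cO_Q(\delta_i))$. So it is enough to prove that
\begin{equation}\label{eq:two}
H^0\big(\cO_X(p\delta_i)\big)=H^0\big(\cO_Q(\delta_i)\big)\qquad\mbox{and}\qquad H^1(T_W|_X)=0.
\end{equation}

Take $\gamma=p\delta_i$ in \eqref{eq:push}, and consider a summand with $c\neq0$. Then $p$ divides $d|c|$, so $|c|\geq p$. If this summand has a non-zero section, then $c\cdot\delta\leq p\delta_i$ entrywise. Adding the two entries, we find that $|c|=p$ and $c\cdot\delta=p\delta_i$. Condition (3) gives $c_i=p$, which is excluded. This proves the first equality in \eqref{eq:two}.

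Next we show that $H^1(\cO_X(\gamma_z))=0$ for every coordinate $z$. Recall that a line bundle on $Q$ has no $H^1$ if its two degrees are both non-negative, or both negative.
\begin{itemize}
\item Let $\gamma_z=(p,0)$. The summand $c=0$ of \eqref{eq:push} is $\cO_Q(1,0)$. Every other summand has $|c|\geq p$, so both its degrees are negative. The case $\gamma_z=(0,p)$ is symmetric.
\item Let $\gamma_z=\delta_i$. Then $|c|\equiv1$ modulo $p$. If $|c|=1$, then $c_i=1$ by condition (1), and the summand is $\cO_Q$. Otherwise $|c|\geq p+1$, and both degrees are negative.
\end{itemize}
By \eqref{eq:euler}, the space $H^1(T_W|_X)$ is therefore the kernel of $H^2(\cO_X)\otimes\mathfrak t\to\bigoplus_zH^2(\cO_X(\gamma_z))$. By Serre duality, it remains to show that the map
\[
\bigoplus_zH^0\big(\cO_X(\kappa-\gamma_z)\big)\longrightarrow H^0\big(\cO_X(\kappa)\big)\otimes\mathfrak t^*,\qquad(s_z)\longmapsto\sum_zzs_z\otimes\gamma_z,
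\]
is onto. By \eqref{eq:push}, the space $H^0(\cO_X(\kappa))$ is spanned by monomials $m$ in $x,y,w$ in which each $w_i$ has exponent less than $p$. Both entries of $\kappa$ exceed $(p-1)d$. So $m$ is not a monomial in $x$ alone, in $y$ alone, or in a single $w_i$. It is therefore divisible by two coordinates $z,z'$ with $\gamma_z$ and $\gamma_{z'}$ linearly independent. The image contains $m\otimes\gamma_z$ and $m\otimes\gamma_{z'}$, hence all of $m\otimes\mathfrak t^*$.
\end{proof}

\subsection{Limits}\label{sec:closed}

\begin{prop}\label{prop:closed}
The image of $U\to\fM$ is closed.
\end{prop}

\begin{proof}
Let $X_0$ be a canonical surface in the closure of the image, which is also the closure of the image of $U^\circ$. Apply curve selection in an \'etale chart of $\fM$. We obtain a non-singular pointed algebraic curve $(B,0)$ and a family $\cX\to B$ of canonical surfaces with central fiber $X_0$, whose restriction $\cX^*$ to $B^*=B\setminus\{0\}$ is the pull-back of the family $(X_f)$ by a morphism $B^*\to U^\circ$. We are free to shrink $B$ and to replace it by a ramified cover. In particular we assume that $K_B$ and the divisor $0$ are principal.

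The threefold $\cX$ is normal and Gorenstein. By (M1), the action of $G$ extends from $\cX^*$ to $\cX$, and it is faithful on $X_0$. Let
\[
\pi:\cX\longrightarrow\cY=\cX/G
\]
be the quotient. Then $\cY$ is normal, Cohen--Macaulay, and flat and projective over $B$. Its restriction to $B^*$ is $Q\times B^*$. Its central fiber $Y_0=X_0/G$ is normal, with rational singularities \cite[Proposition 5.13]{KM}.

Let $\cF_1$, $\cF_2$ and $\cD_i$ be the closures in $\cY$ of the divisors $\{x_0=0\}$, $\{y_0=0\}$ and $\{f_i=0\}$ of $Q\times B^*$. Let $\cR_i$ be the closure in $\cX$ of $\{w_i=0\}$. It is pointwise fixed by $g_i$. Since $Y_0$ is a prime and principal divisor, we have the following relations between Weil divisors:
\begin{equation}\label{eq:div}
\cD_i\sim a_i\cF_1+b_i\cF_2,\qquad K_{\cY}\sim-2\cF_1-2\cF_2,\qquad\pi^*\cD_i=p\cR_i.
\end{equation}

\medskip\noindent
\emph{Step 1: the vanishing cycles map to zero in $H_2(Q;\Z)$.}
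By (M2), we may assume that there is a simultaneous minimal resolution $\rho:\cS\to\cX_\Delta$ over a small disc $\Delta\ni0$. The fibers $X_t$ with $t\neq0$ are non-singular, so $\rho$ only contracts the $(-2)$-curves of the central fiber $S_0$. Fix a small $t\neq0$, and identify $H_2(X_t)=H_2(\cS)=H_2(S_0)$. The contracted curves span the kernel $\Lambda$ of $H_2(X_t;\mathbb Q)\to H_2(\cX_\Delta;\mathbb Q)$. Thus $\Lambda$ is $G$-invariant and negative definite.

Let $e\in\Lambda$ be the class of a curve contracted to a point $o\in X_0$. By the Cauchy--Schwarz inequality, $|e\cdot ge|\leq2$ for all $g\in G$. For $t$ small, the class $e$ is represented by a sphere in $X_t$ close to $o$, and $ge$ by a sphere close to $go$. So $e\cdot ge=0$ unless $g$ lies in the stabilizer $G_o$. This stabilizer is an elementary abelian $p$-group, and it acts faithfully on the Zariski tangent space of $X_0$ at $o$, which has dimension $3$. Hence $|G_o|\leq p^3$, and
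\[
\big|(\pi_*e)^2\big|=\big|e\cdot\pi^*\pi_*e\big|=\Big|\sum_{g\in G}e\cdot ge\Big|\leq2p^3.
\]
Let $(\alpha,\beta)\in\Z^2$ be the bidegree of $\pi_*e$. We have just shown that $|\alpha\beta|\leq p^3$. On the other hand $K_{X_t}\cdot e=0$, so $\kappa_1\beta+\kappa_2\alpha=0$ by \eqref{eq:K}. If $\pi_*e\neq0$, then $\alpha$ and $\beta$ are both non-zero, and $\kappa_1/\kappa_2=|\alpha|/|\beta|$ is a fraction with denominator at most $p^3$. This contradicts \eqref{eq:kappa}. Therefore $\pi_*e=0$.

\medskip\noindent
\emph{Step 2: the divisors $\pi^*\cF_1$, $\pi^*\cF_2$ and $\cR_i$ are Cartier.}
Let $Z$ be one of them, and let $\widetilde Z$ be its strict transform in $\cS$. The class of $Z$ on $X_t$ is a rational multiple of a class pulled back from $Q$. By Step 1, the line bundle $\cO(\widetilde Z)$ has degree $0$ on every contracted curve.

Since $R^1\rho_*\cO_{S_0}=0$, Nakayama's lemma gives $R^1\rho_*\cO_\cS=0$. The exponential sequence then embeds $(R^1\rho_*\cO_\cS^*)_o$ in $H^2(\rho^{-1}(o);\Z)$, for every singular point $o$ of $X_0$. So $\widetilde Z$ is principal near $\rho^{-1}(o)$. As $\rho$ is an isomorphism in codimension one and $\cX$ is normal, $Z$ is principal near $o$.

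\medskip\noindent
\emph{Step 3: the divisors $\cF_1$ and $\cF_2$ are Cartier.}
Let $o$ be any point of $X_0$. For a $G$-invariant Cartier divisor $Z$ on $\cX$, the group $G_o$ acts on the fiber of $\cO(-Z)$ at $o$ by a character $\chi(Z)$. This character is additive in $Z$, and it vanishes on the divisor of a $G$-invariant rational function. The characters of $G_o$ form a vector space over $\Z/p\Z$. So \eqref{eq:div} and Step 2 give
\[
a_i\,\chi(\pi^*\cF_1)+b_i\,\chi(\pi^*\cF_2)=p\,\chi(\cR_i)=0\qquad\mbox{for all }i.
\]
By \eqref{eq:indep}, both characters $\chi(\pi^*\cF_j)$ vanish. Averaging a local equation of $\pi^*\cF_j$ over $G_o$ thus produces an invariant local equation. It descends to a local equation of $\cF_j$ on the germ $(\cY,\pi(o))=(\cX,o)/G_o$.

\medskip\noindent
\emph{Step 4: the surface $Y_0$ is isomorphic to $Q$.}
Set $F_j=\cF_j|_{Y_0}$. These are effective Cartier divisors, and flatness gives
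\[
F_1^2=F_2^2=0,\qquad F_1\cdot F_2=1,\qquad\chi(\cO_{Y_0})=1.
\]
By \eqref{eq:div} and Step 3, the surface $Y_0$ is Gorenstein, with $K_{Y_0}\sim-2F_1-2F_2$. Its singularities are rational, so they are rational double points. Moreover $H^1(\cO_{Y_0})\subset H^1(\cO_{X_0})=0$, because $S_0$ is simply connected. The minimal resolution of $Y_0$ thus has $K^2=8$, $\chi(\cO)=1$ and no first cohomology. By Noether's formula, its second Betti number is $2$. The pull-backs of $F_1$ and $F_2$ already span its rational second cohomology, so there is no exceptional curve. Hence $Y_0$ is non-singular.

Since $-K_{Y_0}$ is effective and non-zero, $Y_0$ is rational by Castelnuovo's criterion. Its intersection form is even of rank $2$, so it is a Hirzebruch surface $\mathbb F_{2m}$. Suppose that $m\geq1$, and let $C$ be the negative section. The equations $C^2=-2m$ and $K_{Y_0}\cdot C=2m-2$ show that $C$ has class $F_1-mF_2$ or $F_2-mF_1$. Accordingly,
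\[
\cD_i\cdot C=b_i-ma_i\quad\mbox{for all }i,\qquad\mbox{or}\qquad\cD_i\cdot C=a_i-mb_i\quad\mbox{for all }i.
\]
In both cases, condition (2) provides two indices $i\neq j$ for which this number is negative. Then $C\subset\cD_i\cap\cD_j$, so the curve $\pi^{-1}(C)\subset X_0$ is pointwise fixed by $\langle g_i,g_j\rangle\simeq(\Z/p\Z)^2$. But a finite group acting faithfully on a normal surface and fixing a curve pointwise is cyclic, since it acts faithfully on the normal line at a general point of the curve. This contradiction shows that $m=0$. So $Y_0\simeq Q$, and $F_1,F_2$ belong to its two rulings.

\medskip\noindent
\emph{Step 5: the branch curve of $X_0\to Y_0$ is nodal.}
After shrinking $B$, the sections of $\cO(\cF_1)$ and $\cO(\cF_2)$ define an isomorphism $\cY\simeq Q\times B$. Over each $t\neq0$, it differs from the previous identification by an automorphism of $Q$ that preserves each ruling. In the new coordinates, write $\cD_i=\{f'_{i,t}=0\}$, where $f'_{i,t}$ is a form of bidegree $\delta_i$ depending regularly on $t\in B$, with $f'_{i,0}\neq0$. Let $D'$ be the divisor of $\prod_if'_{i,0}$ on $Q$, and set $\theta=1-1/p$.

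On the locus where $\cX\to B$ is smooth, the relative Jacobian of $\pi$ has divisor $(p-1)\sum_i\cR_i$. Indeed this holds over $B^*$, and the Jacobian does not vanish identically on $X_0$. Restricting to $X_0$, we see that the ramification divisor of $X_0\to Q$ is $\theta\,\pi^*D'$, that is,
\[
K_{X_0}=\pi^*(K_Q+\theta D').
\]
For a finite morphism satisfying such an equality, the source is Kawamata log terminal if and only if the target pair is \cite[Proposition 5.20]{KM}. Hence the log canonical threshold of $D'$ is greater than $\theta\geq6/7$. This threshold is at most $1/2$ along a multiple component, and at most $2/3$ at a point of multiplicity at least $3$. At a double point $u^2=v^{r}$ with $r\geq3$ it equals $1/2+1/r\leq5/6$. So $D'$ is nodal, and $f'_0=(f'_{1,0},\ldots,f'_{k,0})$ belongs to $U$.

The isomorphism class of $X_f$ does not change when the $f_i$ are rescaled, or when linear changes are made in $x$ and in $y$. Thus $X_t\simeq X_{f'_t}$ for $t\neq0$. The coarse moduli space is separated, so $X_0\simeq X_{f'_0}$.
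\end{proof}

By Propositions~\ref{prop:open} and~\ref{prop:closed}, the image of $U$ is a connected component of $\fM$. Together with (M3) and Section~\ref{sec:top}, this proves Theorem~\ref{thm:main}(1).\hfill\qed

\subsection{Real structures}\label{sec:real}
A real structure on $S_f$ descends to the canonical model $X_f$. Conversely, a real structure on $X_f$ lifts to the minimal resolution.

\begin{prop}\label{prop:real}
Let $\sigma$ be a real structure on $X=X_f$. There is a real structure $\sigma_Q$ on $Q$, preserving each ruling and each curve $D_i$, such that $\pi\circ\sigma=\sigma_Q\circ\pi$. Moreover $\sigma g\sigma=g^{-1}$ for all $g\in G$, and $\pi$ restricts to a homeomorphism $\R X\to\R Q$.
\end{prop}

\begin{proof}
Let $\mathrm{conj}$ be the standard real structure on $Q$, and set $\pi'=\mathrm{conj}\circ\pi\circ\sigma$. This is a finite holomorphic map $X\to Q$ of degree $|G|$, and it also satisfies \eqref{eq:K}.

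Let $F$ be a general fiber of $\pr_1\circ\pi$. It is a non-singular $G$-cover of $\CP^1$. It is connected, because its inertia groups $\langle g_i\rangle$ generate $G$. For $j=1,2$, let $n_j\geq0$ be the degree of $\varphi_j=\pr_j\circ\pi'|_F$. Computing $pK_X\cdot F$ with $\pi'$ and with $\pi$, we get
\begin{equation}\label{eq:degrees}
\kappa_1n_1+\kappa_2n_2=\kappa_2|G|.
\end{equation}
By \eqref{eq:kappa}, this implies $n_j<2|G|$.

Suppose that $\varphi_j\circ g_i\neq\varphi_j$ for some $i$. Then the map $(\varphi_j,\varphi_j\circ g_i):F\to\CP^1\times\CP^1$ pulls back the diagonal to a divisor of degree $2n_j<4|G|$. This divisor contains all fixed points of $g_i$ on $F$. There are at least $b_i|G|/p$ of them, and $b_i\geq p^3/3>4p$, which is a contradiction. So $\varphi_1$ and $\varphi_2$ are $G$-invariant, and $n_1,n_2$ are multiples of $|G|$. If $n_1\neq0$, then \eqref{eq:degrees} forces $n_2=0$, and $\kappa_2/\kappa_1$ is an integer, contrary to \eqref{eq:kappa}. Hence $n_1=0$.

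It follows that $\pr_1\circ\pi'=h_1\circ\pr_1\circ\pi$ for some morphism $h_1:\CP^1\to\CP^1$. Symmetrically, $\pr_2\circ\pi'=h_2\circ\pr_2\circ\pi$. As $\pi$ and $\pi'$ have the same degree, $h_1$ and $h_2$ are automorphisms. Then $\sigma_Q=\mathrm{conj}\circ(h_1\times h_2)$ satisfies $\pi\circ\sigma=\sigma_Q\circ\pi$. It is therefore a real structure, and it preserves each ruling.

Consequently $\sigma$ normalizes the Galois group $G$, and $\sigma_Q$ preserves the branch curve $D$. The curve $D_i$ is the union of the components of $D$ with inertia group $\langle g_i\rangle$, so $\sigma_Q$ permutes the $D_i$. Their bidegrees are distinct, so it preserves each of them. The element $g_i$ rotates the normal direction to $\pi^{-1}(D_i)$ by the angle $2\pi/p$. Since $\sigma$ is antiholomorphic, $\sigma g_i\sigma$ rotates it by the opposite angle, and thus $\sigma g_i\sigma=g_i^{-1}$. The $g_i$ generate the abelian group $G$, so $\sigma$ inverts all of $G$.

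Finally, let $q\in\R Q$. The fiber $\pi^{-1}(q)$ is a $G$-orbit, so it has odd cardinality and contains a fixed point $o$ of $\sigma$. If $go$ is also fixed, then $go=g^{-1}o$. Hence $g^2$ fixes $o$, and so does $g$, which has odd order. Thus $\R X\to\R Q$ is a continuous bijection between compact Hausdorff spaces.
\end{proof}

\subsection{Topology of $\R S_f$}\label{sec:parts}
Consider a real structure on $S=S_f$ with $\R S\neq\emptyset$. Since $\sigma_Q$ preserves each ruling, $\R Q$ is a torus. By Proposition~\ref{prop:real}, so is $\R X$. It remains to see what the resolution does at a real singular point $o$ of $X$.

The point $\pi(o)$ is a real node of some $D_i$. In suitable real local coordinates, $D_i$ has equation $h=0$, with $h=u^2+v^2$ (a solitary node) or $h=uv$ (a hyperbolic node). Near $o$, the surface $X$ is given by $w^p=h$, and $\overline{w\circ\sigma}=\zeta w$ for some $\zeta\in\mu_p$. After multiplying $w$ by the square root of $\zeta$ in $\mu_p$, we may assume that $\zeta=1$. The exceptional divisor over $o$ is a chain of $p-1$ rational $(-2)$-curves. Its two ends meet the strict transforms of the two branches of $\{w=0\}$.
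\begin{itemize}
\item At a solitary node, $\sigma$ exchanges these branches, so it reverses the chain. As $p-1$ is even, the chain has a single real point, where its two middle curves meet. So $\R S\to\R X$ is a homeomorphism over a neighborhood of $o$.
\item At a hyperbolic node, $\sigma$ preserves every curve of the chain and fixes their intersection points. The real part of the chain is then a chain of $p-1$ circles, in which consecutive circles cross once. Each circle is two-sided in $\R S$, because the corresponding curve has even self-intersection. A regular neighborhood of this chain is an orientable surface of genus $(p-1)/2$ with one boundary component. It replaces a disc around $o$ in $\R X$.
\end{itemize}
Therefore $\R S$ is connected and orientable, of genus $1+\nu(p-1)/2$, where $\nu$ is the total number of real hyperbolic nodes of the individual curves $D_i$. The nodal curve $D_i$ has arithmetic genus $(a_i-1)(b_i-1)$, and it has $r\leq a_i+b_i$ irreducible components. So it has at most
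\[
(a_i-1)(b_i-1)+r-1\ \leq\ a_ib_i
\]
nodes, and $\nu\leq n$.

Conversely, every $\nu\in\{0,\ldots,n\}$ occurs, by Brusotti's classical argument, which is elementary here. Take for $D_i$ a union of $a_i$ real lines of one ruling and $b_i$ real lines of the other, all the lines in $D$ being distinct. Then $D$ is nodal, and $D_i$ has $a_ib_i$ hyperbolic nodes, which we may assume to lie in one affine chart. A real polynomial of bidegree $\delta_i$ close to $f_i$ has exactly one critical point near each of these nodes, and it is a non-degenerate saddle. Consider the map that sends such a polynomial to its $a_ib_i$ critical values. Its differential at $f_i$ is evaluation at the nodes, which is onto by Lagrange interpolation. So we can keep any subset of the nodes and smooth the others. This gives a real tuple $f\in U$ with the required value of $\nu$, and conjugation of the coordinates in \eqref{eq:X} defines the required real structure.

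This proves Theorem~\ref{thm:main}(2). A closed orientable surface of genus $1+\nu(p-1)/2$ has total Betti number $4+(p-1)\nu$, so part (3) follows from \eqref{eq:lower}.\hfill\qed

\subsection{Existence of admissible data}\label{sec:data}
We now prove Corollary~\ref{cor:eps}. Let $p\geq7$ be a prime, and set $k=p$ and $M=p^24^p$.

We first choose integers $m_1,\ldots,m_p\in[1,M]$, with $m_l\equiv l$ modulo $p$, that satisfy condition (3) in place of the $a_i$. That condition forbids at most $p\binom{2p-1}{p-1}<p4^p$ non-trivial linear relations. Choose the $m_l$ one after the other. Once $m_1,\ldots,m_{l-1}$ are fixed, a relation whose last non-zero coefficient has index $l$ excludes at most one value of $m_l$. There are $p4^p$ values available, so the choice is possible. Renumber so that $m_1<\cdots<m_p$.

Choose $j\in\{4m_2+1,4m_2+2\}$ such that $\sum_i(4m_i-j)\neq0$. Then choose $d$ prime to $p$, with $d\equiv j$ modulo $2$ and $4p^4M\leq d\leq4p^4M+3$. Set
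\[
a_i=\frac{d-j}{2}+2m_i,\qquad\mbox{so that}\qquad a_i-b_i=4m_i-j.
\]
Condition (1) is clear. Condition (3) holds because it is invariant under affine changes of the $m_i$. The number $a_i-b_i$ is negative for $i\leq2$ and positive for $i\geq3$, and its absolute value is at most $4M$. This gives conditions (2) and (4).

For these data $n\leq pd^2$, so $\log\big(4+(p-1)n\big)=O(p)$ as $p\to\infty$. On the other hand, $\log b_*(S_f)\geq(p-3)\log p$ by \eqref{eq:lower}. Corollary~\ref{cor:eps} follows from Theorem~\ref{thm:main} by taking $p$ large.\hfill\qed

\section{A short survey of the sharpness problem}\label{sec:panorama}

We close by comparing Theorem~\ref{thm:main} with what is known in other classes. More complete accounts can be found in \cite{DK,Man}.

\subsection{Curves}
A hyperelliptic curve whose branch points are all real is maximal. So the Smith--Thom bound is attained in every deformation class of curves, and the dimension in Theorem~\ref{thm:main} is the smallest possible.

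\subsection{Surfaces}
The bound is attained for rational surfaces and for K3 surfaces (see \cite{DK,Man}), as well as for surfaces of any degree in $\CP^3$ \cite{Vir}. It is not attained for the ball quotient of \cite{KK}.

The failure of maximality in our examples has a short cohomological explanation. Suppose that a real structure $\sigma$ on $S$ inverts an abelian group $G$ of automorphisms of odd order. With coefficients in an algebraic closure of $\Z/2\Z$, the cohomology of $S$ splits according to the characters of $G$, and $\sigma$ exchanges the summands of $\chi$ and $\chi^{-1}$. The non-trivial characters therefore contribute a free module over the group algebra of $\langle\sigma\rangle$. The Borel--Swan inequality (see \cite{DK}) then gives
\[
b_*(\R S)\ \leq\ \dim H^1\big(\langle\sigma\rangle;H^*(S;\Z/2\Z)\big)\ \leq\ \dim H^*(S;\Z/2\Z)^G.
\]
Propositions~\ref{prop:open}, \ref{prop:closed} and~\ref{prop:real} show that this situation cannot be escaped, either by deforming $S_f$ or by changing its real structure.

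Blowing up does not help either. A real structure on a surface of general type descends to its minimal model. The difference $b_*(S)-b_*(\R S)$ is unchanged by the blow-up of a real point, and increases by $2$ under the blow-up of a pair of conjugate points. So no non-singular projective surface birational to some $S_f$ carries a maximal real structure.

\subsection{Higher dimension}
For $m\geq2$, hyper-K\"ahler manifolds of K3$^{[m]}$-type have no maximal real structure \cite{BFGK}. In a different direction, one may fix a Newton polytope and use the standard real structure of the torus. Bertrand \cite{Ber} found polytopes that admit no maximal hypersurface in this sense. For projective hypersurfaces, asymptotically maximal families are constructed in \cite{IV}, and Itenberg and Viro have announced maximal ones in every degree and dimension. Our argument needs a group action shared by all the members of a class, and has no bearing on that case.

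\begin{thebibliography}{BFGK25}

\bibitem[Ber06]{Ber} B.~Bertrand, \emph{Asymptotically maximal families of hypersurfaces in toric varieties}, Geom. Dedicata \textbf{118} (2006), 49--70.

\bibitem[BFGK25]{BFGK} S.~Billi, L.~Fu, A.~Grossi and V.~Kharlamov, \emph{On maximality of involutions of hyper-K\"ahler manifolds and punctual Hilbert schemes of surfaces}, preprint, 2025.

\bibitem[Cat84]{Cat84} F.~Catanese, \emph{On the moduli spaces of surfaces of general type}, J. Differential Geom. \textbf{19} (1984), 483--515.

\bibitem[Cat87]{Cat87} F.~Catanese, \emph{Automorphisms of rational double points and moduli spaces of surfaces of general type}, Compositio Math. \textbf{61} (1987), 81--102.

\bibitem[Cat13]{Cat13} F.~Catanese, \emph{A superficial working guide to deformations and moduli}, in: Handbook of moduli, Vol.~I, International Press, 2013, 161--215.

\bibitem[DK00]{DK} A.~Degtyarev and V.~Kharlamov, \emph{Topological properties of real algebraic varieties: du c\^ot\'e de chez Rokhlin}, Russian Math. Surveys \textbf{55} (2000), 735--814.

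\bibitem[FP97]{FP} B.~Fantechi and R.~Pardini, \emph{Automorphisms and moduli spaces of varieties with ample canonical class via deformations of abelian covers}, Comm. Algebra \textbf{25} (1997), 1413--1441.

\bibitem[Gie77]{Gie} D.~Gieseker, \emph{Global moduli for surfaces of general type}, Invent. Math. \textbf{43} (1977), 233--282.

\bibitem[Har76]{Har} A.~Harnack, \emph{\"Uber die Vieltheiligkeit der ebenen algebraischen Curven}, Math. Ann. \textbf{10} (1876), 189--198.

\bibitem[IV07]{IV} I.~Itenberg and O.~Viro, \emph{Asymptotically maximal real algebraic hypersurfaces of projective space}, in: Proceedings of the 13th G\"okova Geometry-Topology Conference, 2007, 91--105.

\bibitem[KK02]{KK} V.~Kharlamov and Vik.~Kulikov, \emph{On real structures of rigid surfaces}, Izv. Math. \textbf{66} (2002), 133--150.

\bibitem[Kol23]{Kol} J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge Tracts in Math. 231, Cambridge Univ. Press, 2023.

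\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem[Man97]{Man97} M.~Manetti, \emph{Iterated double covers and connected components of moduli spaces}, Topology \textbf{36} (1997), 745--764.

\bibitem[Man01]{Man01} M.~Manetti, \emph{On the moduli space of diffeomorphic algebraic surfaces}, Invent. Math. \textbf{143} (2001), 29--76.

\bibitem[Mang20]{Man} F.~Mangolte, \emph{Real algebraic varieties}, Springer Monographs in Mathematics, Springer, 2020.

\bibitem[Nor83]{Nori} M.~V.~Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 305--344.

\bibitem[Par91]{Par} R.~Pardini, \emph{Abelian covers of algebraic varieties}, J. Reine Angew. Math. \textbf{417} (1991), 191--213.

\bibitem[Vir79]{Vir} O.~Viro, \emph{Construction of M-surfaces}, Funktsional. Anal. i Prilozhen. \textbf{13} (1979), no.~3, 71--72.

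\end{thebibliography}

\end{document}
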